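# On the derived category of $\mathsf{IGr}(k,2n+1)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a full Lefschetz exceptional collection on every odd isotropic Grassmannian $\mathsf{IGr}(k,2n+1)$, over an arbitrary field, and compute the lengths of its blocks. The collection is rectangular whenever $\gcd(k,n+1)$ is a power of $2$. In the other cases its residual category is generated by completely orthogonal exceptional objects.

## 1. Introduction

Full exceptional collections exist on all rational homogeneous spaces [SvdK]. On symplectic Grassmannians, explicit ones were constructed in [KP] and shown to be full in [F3, GN]. Applications such as homological projective duality need a collection that is also compatible with the polarization.

Let $X$ be a Fano variety with $\omega_X=\mathcal O(-w)$. A *Lefschetz collection* is an exceptional collection $\mathbf B_0,\mathbf B_1(1),\dots,\mathbf B_{w-1}(w-1)$ with $\mathbf B_0\supseteq\dots\supseteq\mathbf B_{w-1}$. It is *rectangular* if all the $\mathbf B_i$ coincide. The following is a special case of a refinement of Dubrovin's conjecture [Du].

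**Conjecture 1.1** ([KS, Conjecture 1.3]). *Let $X$ be a complex Fano variety with generically semisimple big quantum cohomology. If $K_X$ is invertible in the small quantum cohomology ring, specialized at the canonical class, then $\mathbf D^b(X)$ has a full rectangular Lefschetz collection.*

Let $V$ be a space of dimension $2n+1\ge3$ with an alternating form of rank $2n$. For $1\le k\le n+1$, the variety $\mathsf{IGr}(k,2n+1)$ of isotropic $k$-subspaces is smooth, with $w=2n+2-k$. It is not homogeneous for $2\le k\le n$, see [Mi]. In this range the survey [F4] records full collections, all of them rectangular, in the following cases:

- $\mathsf{IGr}(2,2n+1)$, by [Ku, Pe];
- $\mathsf{IGr}(3,7)$, by [F2];
- $\mathsf{IGr}(3,9)$, by Cattani [Ca, Theorem 1.4].

We treat all $k$ and $n$. With $\mu$ the Möbius function, put
$$\mathsf b(k,m)=\frac1{2m}\sum_{d\mid\gcd(k,m),\ d\text{ odd}}\mu(d)\,2^{k/d}\binom{m/d}{k/d}.$$

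**Theorem 1.2.** *Let $X=\mathsf{IGr}(k,2n+1)$ over an arbitrary field, with $1\le k\le n+1$.*

1. *There are an exceptional collection $\mathbf B$ of length $\mathsf b(k,n+1)$ and a semiorthogonal decomposition*
$$\mathbf D^b(X)=\langle\mathcal R,\mathbf B,\mathbf B(1),\dots,\mathbf B(w-1)\rangle,$$
*where $\mathcal R$ is generated by completely orthogonal exceptional objects.*
2. *If $\gcd(k,n+1)\in\{1,2,4,8,\dots\}$, then $\mathcal R=0$. Thus $X$ has a full rectangular Lefschetz collection, with blocks of length $\frac{2^{k-1}}{n+1}\binom{n+1}k$.*
3. *In all cases $X$ has a full Lefschetz collection with $\mathbf B_{w-1}=\mathbf B$ and*
$$|\mathbf B_i|=\sum_{d\mid\gcd(k,n+1),\ d\text{ odd},\ i<w/d}\mathsf b\Big(\frac kd,\frac{n+1}d\Big).$$

Part (2) gives seven blocks of length $8$ on $\mathsf{IGr}(3,9)$, as in [Ca]. It applies for every $n$ when $k=n-1$, when $k=n$, and when $k$ is a power of $2$. Neither the statement nor the proof requires any knowledge of quantum cohomology. Remark 6.4 shows that the hypothesis of Conjecture 1.1 fails outside the range of part (2). Over $\mathbb C$ our objects are $\mathsf{Sp}_{2n+1}$-equivariant, as are all exceptional objects on $X$ [Ca, §4.2].

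The first block of a full Lefschetz collection has at least $\operatorname{rank}K_0(X)/w$ elements. Ours therefore has the least possible length in case (2). The same holds whenever $k$ is prime, since then $|\mathbf B_0|\le|\mathbf B|+1$. We do not prove minimality in the remaining cases. We also do not prove that our objects are vector bundles, as those of [Ca] are.

The proof has three steps. First we define a family of filtrations of $\mathbf D^b(X)$, depending on a parameter $t$, which is shifted by the twist with $\mathcal O(1)$. Next we show that each filtration yields a full exceptional collection, indexed by configurations of $k$ points on a circle, and we control these collections as $t$ varies. Finally, a Fourier coefficient assigns a point of $\mathbb C$ to each configuration. The Lefschetz blocks correspond to sectors of angle $2\pi/w$.

Several ideas come from earlier work. Cyclic actions on words and staircase complexes are due to Fonarev [F1, F3]. The symplectic bundle relations come from [No] and [Ca, §5.1]. Orthogonalizing along a filtration by weights is in the spirit of [KP, SvdK]. The last step imitates the mirror-symmetric picture of rotating critical values that motivates [Du, KS].

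**Overview of the work.** Sections 2 and 3 contain preliminaries and vanishing results. Section 4 gives generators of the filtrations. Section 5 constructs the exceptional collections, and Section 6 proves Theorem 1.2.

**Notation.** We put $X=\mathsf{IGr}(k,V)$, $\mathcal D=\mathbf D^b(X)$, $N=2n+1$ and $h=n+1-k$. Thus $w=N+1-k=k+2h$. Functors are derived, and $\langle\,\cdot\,\rangle$ denotes the thick subcategory generated. For $\lambda\in\mathbb Z^k$ we write $|\lambda|=\sum\lambda_i$, and $\lambda+a$ means that $a$ is added to every entry.

## 2. Exceptional collections

We use the following standard facts, see [BK].

**(E1)** Suppose that thick subcategories $\mathcal A,\mathcal A'$ generate $\mathcal D$ and $\operatorname{Hom}(\mathcal A',\mathcal A)=0$. Then $\langle\mathcal A,\mathcal A'\rangle$ is a semiorthogonal decomposition. Each part is the orthogonal of the other, and every object has functorial components in $\mathcal A$ and $\mathcal A'$. By Serre duality, $\langle\mathcal A'(-w),\mathcal A\rangle$ and $\langle\mathcal A',\mathcal A(w)\rangle$ are also semiorthogonal decompositions.

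**(E2)** For an exceptional collection $(E_c)_{c\in C}$ and $S\subseteq C$, put $E_S=\langle E_c:c\in S\rangle$. Then $E_S\cap E_{S'}=E_{S\cap S'}$. For $c\notin S$, mutation gives a semiorthogonal decomposition $E_{S\cup\{c\}}=\langle E_S,E\rangle$ with $E$ exceptional. In particular, no thick subcategory lies strictly between $E_S$ and $E_{S\cup\{c\}}$.

A *lower set* of a poset is a subset closed under passing to smaller elements.

**Lemma 2.1.** *Let $C$ be a finite poset. Let $(L_c)_{c\in C}$ and $(M_c)_{c\in C}$ be full exceptional collections of an admissible subcategory, each in some order. Suppose that $\operatorname{Ext}^\bullet(L_a,M_b)\ne0$ implies $b\le a$. Then $\langle M_{C\setminus\Lambda},L_\Lambda\rangle$ is a semiorthogonal decomposition of this subcategory for every lower set $\Lambda$.*

*Proof.* Let $c\in\Lambda$ be maximal and $\Lambda'=\Lambda\setminus\{c\}$. By induction and (E2), we have a decomposition $\langle M_{C\setminus\Lambda},E,L_{\Lambda'}\rangle$ with $E$ exceptional. The object $L_c$ is left orthogonal to $M_{C\setminus\Lambda}$ and is not in $L_{\Lambda'}$. Hence $L_\Lambda=\langle E,L_{\Lambda'}\rangle$. ∎

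A thick subcategory is *stable* for a decomposition $\langle\mathcal A,\mathcal A'\rangle$ if it contains the components of its objects.

**Lemma 2.2.** *If $\mathcal S$ is stable, $E'\in\langle\mathcal A',\mathcal S\rangle$ and $E\in\langle\mathcal A,\mathcal S\rangle$, then $\operatorname{Hom}_{\mathcal D/\mathcal S}(E',E)=0$.*

*Proof.* The projection $\mathrm{pr}$ to $\mathcal A$ and the transformation $\mathrm{id}\to\mathrm{pr}$ descend to $\mathcal D/\mathcal S$. There $\mathrm{pr}\,E'=0$, and $E\to\mathrm{pr}\,E$ is invertible. The claim follows by naturality. ∎

## 3. Cohomology on isotropic Grassmannians

### 3.1. Weights

Let $\mathcal U$ be the tautological bundle on $\mathsf{Gr}(k,V)$ or on $X$. We identify complexes of representations of $\mathsf{GL}_k$ with the associated complexes of bundles, the standard representation giving $\mathcal U^*$. The weights of a complex are those of its cohomology.

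For any $\lambda\in\mathbb Z^k$, let $\mathcal U^\lambda$ be the pushforward of $\bigotimes_i(\mathcal U_i/\mathcal U_{i-1})^{-\lambda_i}$ from the bundle of complete flags in $\mathcal U$. Put
$$\rho=(-\tfrac12,-\tfrac32,\dots,\tfrac12-k),$$
and write $\lambda\sim\lambda'$ if $\lambda'+\rho$ is a permutation of $\lambda+\rho$.

For dominant $\lambda$, the object $\nabla^\lambda=\mathcal U^\lambda$ is a vector bundle. The Weyl module $\Delta^\lambda=(\nabla^{(-\lambda_k,\dots,-\lambda_1)})^*$ is a shift of $\mathcal U^{\lambda'}$, where $\lambda'\sim\lambda$ and $\lambda'+\rho$ is increasing. In characteristic zero, $\Delta^\lambda=\nabla^\lambda$ is the usual Schur functor of $\mathcal U^*$.

We need the following facts [Ja, II.2, II.4 and II.6], where $\le$ is the dominance order.

**(R1)** A complex of representations is generated by the $\nabla^\mu$ with $\mu$ less than or equal to one of its dominant weights.

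**(R2)** If $\mu$ is a dominant weight of $\mathcal U^\lambda$, then $\mu+\rho$ is in the convex hull of the permutations of $\lambda+\rho$. If $\lambda\sim\lambda'$ with $\lambda'$ dominant, then $\mathcal U^\lambda$ is a shift of $\nabla^{\lambda'}$ modulo the $\nabla^\mu$ with $\mu<\lambda'$.

**(R3)** The space $\operatorname{Ext}^\bullet_{\mathsf{GL}_k}(\Delta^\lambda,\nabla^\mu)$ has dimension $\delta_{\lambda\mu}$. The representations $\Delta^\lambda$ form an exceptional collection in any order refining $\le$. A tensor product of $\nabla$'s is filtered by $\nabla$'s, with the same multiplicities as in characteristic zero.

For $0\le i\le k$ put
$$\sigma_i(\gamma)=\gamma_1+\dots+\gamma_i-\gamma_{i+1}-\dots-\gamma_k.$$
Let $\mu$ be a dominant weight of $\mathcal U^\lambda$ and let $\lambda'\sim\lambda$. By (R2), for each $i$ there is a permutation $\theta$ with
$$\sigma_i(\mu)\le\sigma_i(\theta\lambda')-\big(\sigma_i(\rho)-\sigma_i(\theta\rho)\big).\tag{3.1}$$
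The term in parentheses is nonnegative, and it vanishes only if $\theta$ preserves $\{1,\dots,i\}$.

### 3.2. Vanishing on Grassmannians

In this subsection $k<N$ are arbitrary.

**Lemma 3.1.** *Suppose that all weights $\gamma$ of a representation $M$ satisfy $|\gamma|\le0$ and $\gamma_i\ge k-N$ for all $i$. Then the natural map $H^\bullet(\mathsf{GL}_k,M)\to H^\bullet(\mathsf{Gr}(k,N),M)$ is an isomorphism. If all weights have $|\gamma|<0$, both sides vanish.*

*Proof.* By (R1) we may take $M=\nabla^\gamma$. The case $\gamma=0$ is clear. Otherwise $k-N\le\gamma_k<0$. The left side vanishes by (R3). The right side vanishes because the line bundle defining $\mathcal U^\gamma$ is acyclic on the projective spaces $\mathbb P(V/\mathcal U_{k-1})$. ∎

**Lemma 3.2.** *Suppose that all dominant weights $\gamma$ of a complex satisfy $\sigma_i(\gamma)<(k-i)(N-2i)$ for $0\le i\le k$. Then the complex is acyclic on $\mathsf{Gr}(k,N)$.*

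*Proof.* The condition passes to smaller weights, so we treat $\nabla^\gamma$ by induction. Suppose that none of the numbers $\gamma_l+N-l$ lies in $[0,N-k-1]$, and that exactly $i$ of them are nonnegative. Then $\gamma_l\ge i-k$ for $l\le i$, and $\gamma_l\le i-N$ for $l>i$. This gives $\sigma_i(\gamma)\ge(k-i)(N-2i)$, a contradiction.

Hence $\gamma\sim\gamma'$ with $k-N\le\gamma'_k<0$. As in Lemma 3.1, $\mathcal U^{\gamma'}$ is acyclic. We conclude by (R2). ∎

### 3.3. The level filtrations

A *time* is a number $t=\tau+\varepsilon$ with $\tau\in\mathbb Z$ and $\varepsilon=\pm\frac1{4n+4}$. Times compared with one another always differ by integers. For any $\lambda\in\mathbb Z^k$ put
$$x(\lambda)=2\lambda+\rho,\qquad d(\lambda,t)=\sum_i|x_i(\lambda)-t|,\qquad g_t(\lambda)=d(\lambda,t)-\frac{kw}2 .$$
We call $g_t(\lambda)$ the *level* of $\lambda$.

If exactly $j$ of the $x_i$ exceed $t$, then $g_t=g_\tau+\varepsilon(k-2j)$, and $g_\tau\in\frac{k(1-w)}2+\mathbb Z$. So the level determines $j$, and strict inequalities between values of $g_\tau$ persist for $g_t$.

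For dominant $\lambda$ we have $g_t(\lambda)=\max_i\ell_{i,t}(\lambda)$, with the maximum attained only at $i=j$, where
$$\ell_{i,t}(\lambda)=\sigma_i(x(\lambda)-t)-\frac{kw}2=2\sigma_i(\lambda)+(k-2i)t+\frac{k^2}2-i^2-\frac{kw}2 .$$
In particular, $g_t$ is monotone for the dominance order. Define
$$\mathcal D^t_{\le r}=\langle\nabla^\lambda:g_t(\lambda)\le r\rangle,$$
and similarly $\mathcal D^t_{<r}$. Then $\mathcal D^{t+2}_{\le r}=\mathcal D^t_{\le r}(1)$. Each filtration exhausts $\mathcal D$, since the line bundles $\mathcal O(l)$ generate it [Or, Theorem 4].

Inequality (3.1) gives $\sigma_i(x(\mu))\le\sigma_i(\theta x(\lambda'))$, hence $g_t(\mu)\le g_t(\lambda')$. By (R1),
$$\mathcal U^\lambda\in\mathcal D^t_{\le g_t(\lambda')}\qquad\text{for all }\lambda\sim\lambda'\text{ in }\mathbb Z^k.\tag{3.2}$$

**Proposition 3.3.** *If $r+r'<0$, then $\operatorname{Hom}(\mathcal D^{t+w}_{\le r'},\mathcal D^t_{\le r})=0$.*

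*Proof.* The variety $X$ is the zero locus of a regular section of $\wedge^2\mathcal U^*$. By the Koszul resolution, it suffices to show that $(\nabla^\lambda)^*\otimes\nabla^\mu\otimes\wedge^\bullet(\wedge^2\mathcal U)$ is acyclic on $\mathsf{Gr}(k,V)$ when $g_{t+w}(\lambda)+g_t(\mu)<0$.

Every weight $\gamma$ of this bundle satisfies
$$\sigma_i(\gamma)\le\sigma_{k-i}(\lambda)+\sigma_i(\mu)+(k-i)(k-i-1).$$
Since $w=N+1-k$, this is equivalent to
$$2\big(\sigma_i(\gamma)-(k-i)(N-2i)\big)\le\ell_{k-i,t+w}(\lambda)+\ell_{i,t}(\mu).\tag{3.3}$$
The right side is negative, so Lemma 3.2 applies. ∎

## 4. Generation

### 4.1. Configurations

Call the $2w$ half-integer points of the circle $\mathbb R/2w\mathbb Z$ *sites*. Consider sets $c$ of $k$ sites such that $c\cap(c+w)=\varnothing$ and the sites outside $c\cup(c+w)$ form runs of even length. These runs split uniquely into pairs of adjacent sites, called *dimers*.

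For $\tau\in\mathbb Z$, let $j_c(\tau)=|c\cap(\tau,\tau+w)|$. Let $e_c(\tau)$ be $1$ if $\tau$ is the midpoint of a dimer, and $0$ otherwise. When $\tau$ increases by $1$, exactly one of $j_c,e_c$ changes, and it changes by $\pm1$. So the parity of $\tau+j_c(\tau)+e_c(\tau)$ is constant. We call $c$ a *configuration* if it is even.

The group $\mathbb Z/w$ acts on the set $C$ of configurations by $c\mapsto c+2$. Using the distance on the circle, put
$$F_c(t)=\sum_{y\in c}\operatorname{dist}(y,t)-\frac{kw}2,\qquad\text{so that}\qquad F_c(t+w)=-F_c(t).$$
As for levels, $F_c(\tau+\varepsilon)$ determines $j_c(\tau)$. The jumps of $j_c$ determine $c$. Hence $c$ is determined by the values of $F_c$ at $w$ consecutive times.

### 4.2. Two collections

Fix a time $t=\tau+\varepsilon$. Given a dominant $\lambda$, let $j$ be the number of $x_i>t$, and let $e\in\{0,1\}$ be the parity of $\tau+j$. Define partitions $\alpha,\beta$ by
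$$x_i-\tau=2\alpha_i+(j-i)+e+\tfrac12\quad(i\le j),\qquad\tau-x_{k+1-i}=2\beta_i+(k-j-i)+e+\tfrac12\quad(i\le k-j).$$
The first part of an empty partition is $0$. We call $\lambda$ *standard* if
$$\alpha_1\le h-e,\qquad\beta_1\le h-e+j .$$

Given $c\in C$, read the sites of $(\tau,\tau+w)$ from left to right. Write $+$ for a site of $c$, write $-$ for a site of $c+w$, and write $0$ for each complete dimer. This identifies $C$ with the set of words having $j$ letters $+$, $k-j$ letters $-$ and $h-e$ letters $0$, where $0\le j\le k$ and $e\equiv\tau+j \pmod 2$.

Let $\alpha$ record the number of letters $0$ before each $+$. Let $\beta$ record the number of letters $0$ or $+$ after each $-$. This is a bijection from $C$ to the set of standard weights, which we denote by $c\mapsto\lambda_c(t)$.

Let $y_1>\dots>y_k$ represent $c$ in $(\tau-w,\tau+w)$. If $y_i$ gives a letter $+$, let $n_i$ be the number of letters $-$ before it. If it gives a letter $-$, let $n_i$ be the number of letters $+$ after it. Counting sites shows that
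$$x_i(\lambda_c(t))=y_i-n_i.\tag{4.1}$$
The sums of the $n_i$ over the two kinds of letters are equal. Therefore $g_t(\lambda_c(t))=F_c(t)$.

Duality takes $\mathcal D^t_{\le r}$ to $\mathcal D^{-k-t}_{\le r}$, and $c\mapsto-k-c$ preserves $C$. We define
$$P_c(t)=\Delta^{\lambda_c(t)},\qquad Q_c(t)=P_{-k-c}(-k-t)^* .$$
If $j_c(\tau)=0$, all the $n_i$ vanish, and
$$P_c(t-w)=P_c(t),\qquad Q_c(t+w)=\nabla^{\lambda_c(t)}(w).\tag{4.2}$$

### 4.3. Symplectic and staircase relations

**Proposition 4.1.** *The category $\mathcal D^t_{\le r}$ is generated by the $P_c(t)$ with $F_c(t)\le r$. It is also generated by the corresponding $Q_c(t)$.*

*Proof.* By duality it suffices to treat the $P_c(t)$. Call a dominant weight *lower* than $\lambda$ if its pair $(g_t,|\alpha|)$ is lexicographically smaller. This pair is monotone for the dominance order. We show that $\nabla^\lambda$ is generated by the $P_c(t)$ of level at most $g_t(\lambda)$, by induction on the pair and then on dominance. For standard $\lambda$, the inductive step follows from (R2). Two cases remain.

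*Case 1: $m:=\alpha_1>h-e$.* We show, by descending induction on $m$, that $\nabla^\lambda$ is generated by lower weights.

If $e=0$, let $X'=X$, and let $W\supset V$ be a symplectic space of dimension $2n+2$. If $e=1$, let $W\subset V$ be a symplectic hyperplane and $X'=\mathsf{IGr}(k,W)$, which is empty when $h=0$.

On $X'$ the bundle $\mathcal S=\mathcal U^\perp/\mathcal U$, formed in $W$, is symplectic of rank $2(h-e)$. Koszul complexes build $\wedge^m\mathcal S$ from the bundles $S^{a,b}=S^a\mathcal U^*\otimes(S^b\mathcal U^*)^*$ with $a+b\le m$, and $S^{m,0}$ occurs exactly once. Moreover $\wedge^m\mathcal S\cong\wedge^{2(h-e)-m}\mathcal S$, and $2(h-e)-m<m$. Thus on $X'$,
$$S^{m,0}\in\langle S^{a,b}:a+b\le m,\ a<m\rangle .$$

Let $\mu$ be obtained from $\lambda$ by replacing $\alpha$ with $(\alpha_2,\dots,\alpha_j,0)$, so $g_t(\mu)=g_t(\lambda)-2m$. The weight $\mu^-=\mu-e\,(1^j,0^{k-j})$ is dominant. For $e=1$, the sheaf $\mathcal O_{X'}(1)$ has a Koszul resolution by the $\wedge^i\mathcal U^*$. It follows that
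$$M=\nabla^{\mu^-}\otimes\wedge^{ej}\mathcal U^*\otimes S^{m,0}$$
is generated by the bundles $\nabla^{\mu^-}\otimes\wedge^i\mathcal U^*\otimes S^{a,b}$ with $0\le i\le ek$, $a+b\le m$ and $(i,a)\ne(ej,m)$.

Decompose the characters of these bundles by Pieri's formulas. When $e=1$, every constituent of $\nabla^{\mu^-}\otimes\wedge^i\mathcal U^*$ is obtained from $\mu$ by moving some of the $x_l$ by $2$ towards $t$. Each such move lowers the level, because $|x_l-t|>1$. The weight $\mu$ itself occurs once, for $i=ej$.

Tensoring with $S^{a,b}$ raises the level by at most $2(a+b)$. Equality requires adding $a$ boxes to $\alpha$ and $b$ boxes to $\beta$. So all the bundles listed have only lower dominant weights, and $M$ is generated by lower weights.

By (R3), $M$ is filtered by $\nabla$'s. A factor that is not lower is obtained by adding a horizontal strip of size $m$ to $(\alpha_2,\dots,\alpha_j,0)$. One such factor is $\nabla^\lambda$, and all the others have first part greater than $m$. This proves the claim.

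*Case 2: $\alpha_1\le h-e$ and $\beta_1>h-e+j$.* Put $D=\tau-x_k$. Then $2D\ge4h+2k+2j+3-2e$. For $0\le i\le N$ let
$$\lambda^{(i)}=(\lambda_k+i-k+1,\lambda_1+1,\dots,\lambda_{k-1}+1)\sim(\lambda_1,\dots,\lambda_{k-1},\lambda_k+i).$$
The Koszul complex of $\mathcal U_1\subset V\otimes\mathcal O$ shows that $\mathcal U^{\lambda^{(0)}}$ is generated by the $\mathcal U^{\lambda^{(i)}}$ with $i\ge1$. By (R2), it suffices to show that these lie in $\mathcal D^t_{<g_t(\lambda)}$.

For $i<D$, apply (3.2) with the weight on the right, using $|2i-D|<D$. For $i>D$, use $\lambda^{(i)}$ itself. Its coordinates are $x_k+2i-k+1$ and $x_1+1,\dots,x_{k-1}+1$, so
$$g_\tau(\lambda^{(i)})-g_\tau(\lambda)\le|2i-k+1-D|-D+(2j-k+2-e).$$
Since $D<i\le N$, the right side is at most the larger of $2j+1-e-2D$ and $4h+2k+2j+1-e-2D$. Both are negative. ∎

## 5. Exceptionality

### 5.1. Induction from smaller Grassmannians

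Let $k=p+q$, and let $X_q=\mathsf{IGr}(q,V)$, where $X_0$ is a point. Primes indicate data on $X_q$; in particular $w'=w+p$ and $h'=h+p$. We put $t'=t+p$.

The variety of isotropic flags $\mathcal U_q\subset\mathcal U$ has projections $f$ to $X_q$ and $\pi$ to $X$. We write $M_1\boxtimes M_2$ for the bundle on it associated with $\mathcal U_q^*$ and $(\mathcal U/\mathcal U_q)^*$. For dominant $\eta\in\mathbb Z^p$ define
$$\Theta_\eta:\mathcal D'\to\mathcal D,\qquad\Theta_\eta(E)=\pi_*\big(f^*E(-p)\otimes(\mathcal O\boxtimes\Delta^{\eta+q})\big).$$
Then $\Theta_\eta(\nabla^\nu)$ is a shift of some $\mathcal U^\lambda$ with $\lambda\sim(\nu-p,\eta+q)\sim(\eta,\nu)$. If $(\eta,\nu)$ is dominant, then $\Theta_\eta(\Delta^\nu)$ is a shift of $\Delta^{(\eta,\nu)}$.

**Lemma 5.1.** *Let $t\le s\le t+w$ and $c\in C$, and put $q=|c\cap(t-w,s-w)|$. Write $\lambda_c(t)=(\eta,\nu_c)$ with $\nu_c\in\mathbb Z^q$, and let $r'=g'_{t'}(\nu_c)$. Then for every $\nu\in\mathbb Z^q$,*
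$$g_t(\eta,\nu)=F_c(t)+g'_{t'}(\nu)-r',\qquad g_s(\nu-p,\eta+q)\le F_c(s)+g'_{t'+w'}(\nu)+r'.$$
*Consequently, for all real $z$,*
$$\Theta_\eta\big(\mathcal D'^{\,t'}_{\le r'+z}\big)\subseteq\mathcal D^t_{\le F_c(t)+z},\qquad\Theta_\eta\big(\mathcal D'^{\,t'+w'}_{\le-r'+z}\big)\subseteq\mathcal D^s_{\le F_c(s)+z}.$$

*Proof.* From the definitions,
$$g_t(\eta,\nu)=d(\eta,t)+d(\nu,t')-\tfrac{kw}2,\qquad g_s(\nu-p,\eta+q)=d(\eta,s-q)+d(\nu,s+2p)-\tfrac{kw}2 .$$
The first formula gives the asserted equality. For the inequality, we claim that
$$d(\eta,t)+d(\eta,s-q)=\sum_{i\le p}\big(|y_i-t|+|y_i-s|\big)-pq.\tag{5.1}$$

Call a letter *early* if its site precedes $s$, and *late* otherwise. There are $q$ early letters $-$, and $y_1,\dots,y_p$ give the other nonzero letters. By (4.1), $d(\eta,t)$ equals $\sum_{i\le p}|y_i-t|$ minus the number of pairs formed by an early $-$ and a $+$ after it.

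Next, $d(\eta,s-q)=\sum_{i\le p}|y_i-n_i+q-s|$. For a letter $+$, the summand is $|y_i-s|$ minus the number of letters $-$ between it and $s$. For a late $-$, the summand is $|y_i-s|-q+n_i$. The pairs formed by a late $-$ and a $+$ after it cancel. Altogether, each pair formed by an early $-$ and one of the other $p$ nonzero letters is subtracted once. This proves (5.1).

Each of the last $q$ points of $c$ contributes $2w+t-s$ to $F_c(t)+F_c(s)+kw$. Also
$$d(\nu,s+2p)\le d(\nu,t'+w')+q(t+w-s).$$
Combining these facts with (5.1) gives
$$g_t(\eta,\nu_c)+g_s(\nu-p,\eta+q)\le F_c(t)+F_c(s)+r'+g'_{t'+w'}(\nu),$$
which is the asserted inequality. The inclusions follow from (3.2). ∎

**Proposition 5.2.**

1. *For all $t$ and $r$ there is a semiorthogonal decomposition $\mathcal D=\langle\mathcal D^t_{<r},\mathcal D^{t+w}_{\le-r}\rangle$.*
2. *For $t\le s\le t+w$ and $c\in C$,*
$$P_c(t)\in\langle\mathcal D^t_{<F_c(t)},\mathcal D^s_{\le F_c(s)}\rangle,\qquad Q_c(s)\in\langle\mathcal D^t_{\le F_c(t)},\mathcal D^s_{<F_c(s)}\rangle .$$

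*Proof.* Let $q$ be as in Lemma 5.1. The object $P_c(t)$ is in the image of $\Theta_\eta$. So that lemma and part (1) for $X_q$ give the first inclusion in (2). The second inclusion is dual to the first, with the same $q$. It remains to prove (1), which we do by induction on $k$, the case $k=0$ being trivial.

Semiorthogonality is Proposition 3.3. By Proposition 4.1, generation holds for $r\ll0$, and the two categories change only at the values $F_c(t)$. Suppose that (1) holds at such a value $r$. We must show that $\mathcal D^t_{\le r}$ and $\mathcal D^{t+w}_{<-r}$ generate $\mathcal D$. All configurations $c$ with $F_c(t)=r$ have the same $j$.

If $j>0$, take $s=t+w$, so that $q=k-j<k$. By induction (2) is available, and it gives $Q_c(t+w)\in\langle\mathcal D^t_{\le r},\mathcal D^{t+w}_{<-r}\rangle$. This suffices by Proposition 4.1.

If $j=0$, then $\mathcal D=\langle\mathcal D^{t-w}_{\le-r},\mathcal D^t_{<r}\rangle$ by (E1). Since $P_c(t-w)=P_c(t)$, we obtain $\mathcal D=\langle\mathcal D^{t-w}_{<-r},\mathcal D^t_{\le r}\rangle$. This pair is semiorthogonal, and we apply (E1) again. ∎

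### 5.2. The graded pieces

Fix $t$ and $r$. By Proposition 5.2 there is a semiorthogonal decomposition
$$\mathcal D=\langle\mathcal D^t_{<r},\mathcal G,\mathcal D^{t+w}_{<-r}\rangle,\qquad\mathcal G=\mathcal D^t_{\le r}\cap\mathcal D^{t+w}_{\le-r}.$$
We identify $\mathcal G$ with $\mathcal D^t_{\le r}/\mathcal D^t_{<r}$, and with the quotient of $\mathcal D$ by the two outer parts. Morphisms from $\mathcal D^{t+w}_{\le-r}$ to $\mathcal D^t_{\le r}$ are unchanged on passing to $\mathcal G$.

Let $p$ be the common value of $j$ for the configurations with $F_c(t)=r$, and let $q=k-p$. Write their weights as $\lambda_c(t)=(\eta_c,\nu_c)$ with $\eta_c\in\mathbb Z^p$.

Each $\nu_c$ is standard on $X_q$ at time $t'$, with $j'=0$. Conversely, for fixed $\eta_c$, every standard weight of the same level as $\nu_c$ arises in this way. Indeed, in both cases the condition is $\beta_1\le h+p-e$.

**Lemma 5.3.** *Let $F_a(t)=F_b(t)=r$. Let $M$ be $\nabla^{\nu_a}$ or $\Delta^{\nu_a}$, and put $A=\Theta_{\eta_a}(M(w'))$. Then $A\in\mathcal D^{t+w}_{\le-r}$. If $|\eta_a|>|\eta_b|$, then $\operatorname{Ext}^\bullet(A,P_b(t))=0$. If $|\eta_a|=|\eta_b|$, then up to shift*
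$$\operatorname{Ext}^\bullet(A,P_b(t))\cong\operatorname{Ext}^\bullet_{\mathsf{GL}_p}(\Delta^{\eta_a},\Delta^{\eta_b})\otimes\operatorname{Ext}^\bullet_{\mathsf{GL}_q}(\Delta^{\nu_b},M)^* .$$

*Proof.* The complex $A$ is parabolically induced from $M(w)\boxtimes\Delta^{\eta_a+q}$. The entries of $\lambda_a(t)$ differ by at most $2h+p=w-q$. Hence $\lambda=(\nu_a+w,\eta_a+q)$ is dominant. It stays dominant if $\nu_a,\eta_a$ are replaced by smaller dominant weights, and for such weights induction takes $\nabla\boxtimes\nabla$ to $\nabla$.

By (R1), the dominant weights of $A$ are therefore at most $\lambda$, and the part of $A$ on which $\sigma_q$ is maximal is $M(w)\boxtimes\Delta^{\eta_a+q}$. Lemma 5.1 with $s=t+w$, together with (4.2) on $X_q$, gives $g_{t+w}(\lambda)\le-r$.

By the Koszul resolution of $X$ and the projection formula, the Ext group is computed from the cohomology on $\mathsf{Fl}(q,k;V)$ of
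$$A^*\otimes\wedge^\bullet(\wedge^2\mathcal U)\otimes(\Delta^{\nu_b-p}\boxtimes\Delta^{\eta_b+q}).$$
Write its weights as $(\nu-p,\eta+q)$, and filter it by the value of $\sigma_p(\eta,\nu)$. All permutations of $(\eta,\nu)$ satisfy (3.3) with $\mu=\lambda_b(t)$. The right side of (3.3) is at most $0$, and it is negative for $i\ne p$.

The pushforward of a graded piece to $\mathsf{Gr}(k,V)$ is generated by the corresponding $\mathcal U^{(\nu-p,\eta+q)}$. By (3.1) and Lemma 3.2, it is acyclic unless $\sigma_p(\eta,\nu)$ attains the bound in (3.3). The pieces attaining this bound are
$$\Big((M^*\otimes\Delta^{\nu_b})(-N)\boxtimes\big((\Delta^{\eta_a})^*\otimes\Delta^{\eta_b}\big)\Big)\otimes\wedge^m(\mathcal U_q\otimes\mathcal U/\mathcal U_q),\qquad m\ge0 .$$

Push these forward to $\mathsf{Gr}(q,V)$. Their $\mathsf{GL}_p$-weights have sum $|\eta_b|-|\eta_a|-m$, and their entries are at least $-h-q\ge k-N$ when $p>0$. Apply Lemma 3.1 on the fibres $\mathsf{Gr}(p,N-q)$. If $|\eta_a|>|\eta_b|$, everything vanishes. If $|\eta_a|=|\eta_b|$, only $m=0$ survives, and it gives the first factor.

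In the latter case $|\nu_a|=|\nu_b|$, and the weights of $M\otimes(\Delta^{\nu_b})^*$ have entries at least $-h-p\ge q-N$. Serre duality and Lemma 3.1 on $\mathsf{Gr}(q,V)$ give the second factor. ∎

**Proposition 5.4.** *The $P_c(t)$ with $F_c(t)=r$ form a full exceptional collection of $\mathcal G$ in a suitable order. So do the $Q_c(t)$.*

*Proof.* By duality it suffices to treat the $P_c(t)$. They generate $\mathcal G$ by Proposition 4.1.

Suppose first that $p=0$. By (4.2) and Proposition 3.3, the $P_c(t)$ are right orthogonal to $\mathcal D^t_{<r}$. So their Ext groups in $\mathcal G$ are those in $\mathcal D$. By Serre duality and Lemma 5.3 with $M=\Delta^{\nu_a}$, these agree up to shift with the Ext groups of the representations $\Delta^{\nu_c}$. The claim follows from (R3). Taking $M=\nabla^{\nu_a}$, we also find that $\operatorname{Ext}^\bullet_{\mathcal G}(\nabla^{\nu_a}(w),\Delta^{\nu_b})$ has dimension $\delta_{ab}$.

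In general, fix $\eta$. By Lemma 5.1, $\Theta_\eta$ induces a functor $\Theta:\mathcal G'\to\mathcal G$, where $\mathcal G'$ is a graded piece on $X_q$ of the kind just treated. Since $\mathcal G'$ has a full exceptional collection, $\Theta$ has a right adjoint $\Theta^!$ [BK].

By Lemma 5.3, $\operatorname{Ext}^\bullet_{\mathcal G'}(\nabla^{\nu}(w'),\Theta^!\Theta\Delta^{\nu'})$ has dimension $\delta_{\nu\nu'}$. By the previous paragraph, these spaces compute the components of $\Theta^!\Theta\Delta^{\nu'}$ in the collection $(\Delta^\nu)$. So this object is a shift of $\Delta^{\nu'}$. Hence the $P_c(t)$ with $\eta_c=\eta$ form an exceptional collection.

The category they generate in $\mathcal G$ is also generated by the $\Theta(\nabla^\nu(w'))$, by Proposition 4.1 and (4.2). By Lemma 5.3 and (R3), these categories are semiorthogonal when ordered first by $|\eta|$ and then by dominance. ∎

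### 5.3. Varying the time

Let $T_c(t)$ be the component of $P_c(t)$ in $\mathcal D^{t+w}_{\le-F_c(t)}$. By Proposition 5.4, the $T_c(t)$, $c\in C$, form a full exceptional collection of $\mathcal D$. By construction, $T_{c+2}(t+2)=T_c(t)(1)$.

**Theorem 5.5.** *For $t\le s\le t+w$ we have $T_c(t)\in\mathcal D^s_{\le F_c(s)}$.*

*Proof.* Fix $s$. We claim that every $\mathcal D^s_{\le r}$ is stable for all the decompositions
$$\langle\mathcal A,\mathcal A'\rangle=\langle\mathcal D^t_{<z},\mathcal D^{t+w}_{\le-z}\rangle,\qquad s-w\le t\le s,\quad z\in\mathbb R .$$
The theorem follows from this claim: take $z=F_c(t)$ and project the first inclusion of Proposition 5.2(2) to $\mathcal A'$.

By induction on $r$, assume that $\mathcal S=\mathcal D^s_{<r}$ is stable for all these decompositions. For $c$ with $F_c(s)=r$, Proposition 5.2(2) gives
$$Q_c(s)\in\langle\mathcal A,\mathcal S\rangle\ \text{ if }F_c(t)<z,\qquad P_c(s)\in\langle\mathcal A',\mathcal S\rangle\ \text{ if }F_c(t)\ge z.\tag{5.2}$$
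Each object in (5.2) has one component in $\mathcal S$. So both of its components lie in $\mathcal D^s_{\le r}$. It remains to show that these objects generate $\mathcal D^s_{\le r}/\mathcal S$.

Write $b\le a$ if $F_b\ge F_a$ at all times in $[s-w,s]$. This is a partial order. Apply Lemma 2.2 to (5.2) for all $t$ and $z$. It shows that $\operatorname{Ext}^\bullet_{\mathcal D/\mathcal S}(P_a(s),Q_b(s))\ne0$ implies $b\le a$. The condition $F_c(t)\ge z$ defines a lower set. Generation now follows from Proposition 5.4 and Lemma 2.1. ∎

## 6. The Lefschetz collection

### 6.1. Half-planes

Fix $\varepsilon$, and write $T^i_c=T_c(i+\varepsilon)$ for $i\in\mathbb Z$. Define a partial order on $C$ by
$$b\le_ia\iff F_b(l+\varepsilon)\le F_a(l+\varepsilon)\quad\text{for }l=i+1,\dots,i+w .$$
The order $\le_{i+w}$ is opposite to $\le_i$. By Theorem 5.5 and Proposition 3.3, both $\operatorname{Ext}^\bullet(T^i_a,T^{i-w}_b)$ and $\operatorname{Ext}^\bullet(T^{i+1}_a,T^{i-w}_b)$ vanish unless $b\le_ia$.

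For a lower set $\Lambda$ of $\le_i$, Lemma 2.1 therefore gives
$$\mathcal T^i(\Lambda):=\langle T^i_c:c\in\Lambda\rangle=\langle T^{i+1}_c:c\in\Lambda\rangle\tag{6.1}$$
and a semiorthogonal decomposition
$$\mathcal D=\langle\mathcal T^i(\Lambda),\mathcal T^{i+w}(C\setminus\Lambda)\rangle.\tag{6.2}$$

Let $\zeta=\exp(\pi\sqrt{-1}/w)$, and put
$$u_c=\sum_{l=1}^wF_c(l+\varepsilon)\,\zeta^{\,l-1/2}.$$
The summand has period $w$ in $l$. Hence $u_{c+2}=\zeta^2u_c$, and
$$\operatorname{Im}(\zeta^{-i}u_c)=\sum_{l=1}^wF_c(i+l+\varepsilon)\sin\frac{\pi(l-\frac12)}w .$$
This function of $c$ is strictly increasing for $\le_i$.

Let $C_0$ be the set of configurations with nontrivial stabilizer in $\mathbb Z/w$. Then $u_c=0$ on $C_0$, so distinct elements of $C_0$ are incomparable for every $\le_i$.

Perturb the $u_c$ generically and equivariantly on the free orbits. Then perturb them generically on $C_0$ by a much smaller amount. We obtain points $v_c$ and functions $\varphi_i(c)=\operatorname{Im}(\zeta^{-i}v_c)$ such that:

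- each $\varphi_i$ is injective, nowhere zero, and strictly increasing for $\le_i$;
- $v_{c+2}=\zeta^2v_c$ for $c\notin C_0$;
- $|\varphi_i(b)|<|\varphi_i(c)|$ for $b\in C_0$ and $c\notin C_0$.

Let $\prec_i$ be the total order defined by $\varphi_i$. Any two configurations change their relative order exactly once along $\prec_i,\dots,\prec_{i+w}$. Write $\mathcal T^i_{\preceq c}$ and $\mathcal T^i_{\prec c}$ for the categories (6.1) attached to the initial segments of $\prec_i$.

**Lemma 6.1.** *If $|l-i|\le w$, then $\mathcal T^l_{\preceq c}\subseteq\langle\mathcal T^l_{\prec c},\mathcal T^i_{\preceq c}\rangle$.*

*Proof.* For $|l-i|\le1$ this follows from (6.1). We continue by induction on $|l-i|$. Let $\mathcal E$ be the right side, and let $m$ be the neighbour of $l$ in the direction of $i$. By the case $(l,m)$, it suffices to show that $\mathcal T^m_{\preceq c}\subseteq\mathcal E$.

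We show that $\mathcal T^m_{\preceq a}\subseteq\mathcal E$ for all $a\preceq_mc$, by induction along $\prec_m$. Two configurations change order at most once between $i$ and $l$, so $a\preceq_ic$ or $a\prec_lc$. Thus $\mathcal E$ contains $\mathcal T^i_{\preceq a}$ or $\mathcal T^l_{\preceq a}$. It also contains $\mathcal T^m_{\prec a}$. Now apply the case $(m,i)$ or the case $(m,l)$. ∎

By (6.2) and (E2), the category $\mathcal T^i_{\preceq c}\cap\mathcal T^{i+w}_{\preceq c}$ is generated by an exceptional object $E^i_c$. These objects form a full exceptional collection in the order $\prec_i$.

**Proposition 6.2.** *For $i\le l\le i+w$ we have $\mathcal T^l_{\preceq c}=\langle E^i_a:a\preceq_lc\rangle$.*

*Proof.* This is clear for $l=i$ and $l=i+w$. In general, use induction along $\prec_l$. Lemma 6.1 and (E2) give
$$\mathcal T^l_{\prec c}\subsetneq\mathcal T^l_{\preceq c}\subseteq\langle\mathcal T^l_{\prec c},\mathcal T^i_{\preceq c}\rangle\cap\langle\mathcal T^l_{\prec c},\mathcal T^{i+w}_{\preceq c}\rangle=\langle\mathcal T^l_{\prec c},E^i_c\rangle .$$
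By (E2), the second inclusion is an equality. ∎

### 6.2. Counting orbits

**Lemma 6.3.** *Stabilizers in $C$ have odd order dividing $\gcd(k,n+1)$. For each such number $d$ there are exactly $\mathsf b(k/d,(n+1)/d)$ orbits of length $w/d$.*

*Proof.* Counting the words of §4.2 gives
$$|C|=2^{k-1}\left(\binom{n+1}k+\binom nk\right)=\frac w{2n+2}\,2^k\binom{n+1}k .$$
The subgroup of order $d$ is generated by the translation by $2w/d$. If $d$ is even, it contains the translation by $w$, which fixes no configuration.

Let $d$ be odd, and drop the parity condition for a moment. The invariant sets are the preimages of the analogous sets on $\mathbb R/(2w/d)\mathbb Z$, with parameters $k/d$ and $h/d$. They exist only if $d$ divides $k$ and $h$. Translation by $1$ exchanges the two parities. So the number of fixed configurations is
$$\frac w{2n+2}\,2^{k/d}\binom{(n+1)/d}{k/d}.\tag{6.3}$$
Möbius inversion finishes the proof. ∎

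### 6.3. Proof of Theorem 1.2

*Step 1: the rectangular part.* Put
$$\Lambda_i=\{c\notin C_0:\varphi_i(c)<0\},\qquad\mathcal H_i=\mathcal T^i(\Lambda_i),\qquad\mathcal R_i=\langle E^i_c:c\in C_0\rangle .$$
In the order $\prec_i$, the sets $\Lambda_i$, $C_0$ and $\Lambda_{i+w}$ follow one another. Hence $\langle\mathcal H_i,\mathcal R_i,\mathcal H_{i+w}\rangle$ is a semiorthogonal decomposition of $\mathcal D$. Since $\Lambda_{i+2}=\Lambda_i+2$, we have $\mathcal H_{i+2}=\mathcal H_i(1)$.

The sets $S_i=\Lambda_i\setminus\Lambda_{i-1}$, for $i$ modulo $2w$, partition $C\setminus C_0$. Moreover $\Lambda_l=S_{l-w+1}\cup\dots\cup S_l$. Define
$$\mathcal A_i=\mathcal H_i\cap\dots\cap\mathcal H_{i+w-1},\qquad\text{so that}\qquad\mathcal A_{i+2}=\mathcal A_i(1).$$

By Proposition 6.2, all of $\mathcal H_{i-1},\dots,\mathcal H_{i+w-1}$ are generated by subcollections of $(E^{i-1}_c)$. By (E2), $\mathcal A_i$ is generated by the exceptional collection $(E^{i-1}_c)_{c\in S_i}$. For the same reason, when $i\le l\le i+w-1$ there is a semiorthogonal decomposition
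$$\mathcal H_l\cap\mathcal H_i=\langle\mathcal H_l\cap\mathcal H_{i-1},\mathcal A_i\rangle .$$
Since $\mathcal H_l\cap\mathcal H_{l-w}=0$, we get a semiorthogonal decomposition $\mathcal H_l=\langle\mathcal A_{l-w+1},\dots,\mathcal A_l\rangle$.

Let $\mathbf B$ be the resulting exceptional collection of $\langle\mathcal A_1,\mathcal A_2\rangle$. By (E1),
$$\mathcal D=\langle\mathcal R_0,\mathcal H_w,\mathcal H_{2w}\rangle=\langle\mathcal R_0,\mathbf B,\mathbf B(1),\dots,\mathbf B(w-1)\rangle.\tag{6.4}$$
The set $S_1\cup S_2$ meets each free orbit once. By Lemma 6.3, $\mathbf B$ has length $\mathsf b(k,n+1)$. If $\gcd(k,n+1)$ is a power of $2$, then $C_0=\varnothing$. This proves part (2).

*Step 2: the residual category.* Let $c\in C_0$. The elements of $C_0$ are incomparable, so $\Lambda_i\cup\{c\}$ is a lower set of $\le_i$. Define an exceptional object $R^i_c$ by the semiorthogonal decomposition
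$$\mathcal T^i(\Lambda_i\cup\{c\})=\langle\mathcal H_i,R^i_c\rangle .$$
These objects generate $\mathcal R_i$, and $R^{i+2}_{c+2}\cong R^i_c(1)$ up to shift. We claim that
$$R^0_c\in\mathcal T^l(\Lambda_l\cup\{c\})\qquad\text{for }0\le l\le w.\tag{6.5}$$
Suppose this holds for some $l<w$. By Proposition 6.2, $R^0_c$ also lies in $\mathcal T^{l+1}(\Lambda_{l+1}\cup C_0)$. By (6.1), both categories are generated by subcollections of $(T^{l+1}_a)$. Their common indices lie in $\Lambda_{l+1}\cup\{c\}$. This proves (6.5).

For $b\ne c$ in $C_0$, we now have $R^0_b\in\mathcal T^w(\Lambda_w\cup\{b\})$ and $R^0_c\in\mathcal T^0(\Lambda_0\cup\{c\})$. The index sets are disjoint, so $\operatorname{Ext}^\bullet(R^0_b,R^0_c)=0$ by (6.2). This proves part (1).

*Step 3: the short orbits.* Since $w\ge2$, (6.5) gives $R^0_c\in\langle\mathcal A_{3-w},\dots,\mathcal A_0,\mathbf B,R^2_c\rangle$. This object is left orthogonal to $\mathcal H_0$, so it lies in $\langle\mathbf B,R^2_c\rangle$. By (E2) we obtain two exceptional collections generating the same category:
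$$\langle R^0_c,\mathbf B\rangle=\langle\mathbf B,R^0_{c-2}(1)\rangle.\tag{6.6}$$

Choose a representative $c$ of each orbit in $C_0$, and let $o(c)$ be the length of its orbit. The objects $R^0_{c+2i}$ with $0\le i<o(c)$ are completely orthogonal, so we may order them by $i$. In (6.4), mutate $R^0_{c+2i}$ to the right through $\mathbf B,\dots,\mathbf B(i-1)$. By (6.6) it becomes $R^0_c(i)$, up to shift. The result is a full Lefschetz collection with
$$\mathbf B_i=\{R^0_c:o(c)>i\}\cup\mathbf B .$$
Lemma 6.3 gives the lengths of these blocks, which proves part (3). ∎

**Remark 6.4.** Over $\mathbb C$, the variety $X$ is the disjoint union of $\mathsf{IGr}(k-1,2n)$ and a vector bundle of rank $k$ over $\mathsf{IGr}(k,2n)$ [Mi]. Hence
$$\sum_i b_{2i}(X)z^i=\frac{1-z^w}{1-z^{2n+2}}\binom{n+1}k_{z^2}\prod_{i=1}^k(1+z^i).$$
If $K_X$ is invertible in the $\mathbb Z/w$-graded small quantum cohomology ring, all graded pieces have the same dimension. The polynomial then vanishes at every nontrivial $w$-th root of unity. But if $d>1$ is an odd divisor of $\gcd(k,n+1)$, its value at a primitive $d$-th root of unity is the positive number (6.3). So $K_X$ can be invertible only in the range of Theorem 1.2(2).
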